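\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Characterizations of the permutations and the partial difference sets\\ arising from vectorial dual-bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vectorial dual-bent function $F:V_n\to V_s$ over $\F_p$, $p$ odd, comes with a permutation $\sigma$ of $V_s$ that matches the duals of its components with the components of a vectorial dual. Wang and Fu gave sufficient conditions on $\sigma$ for the preimages of the cosets of a subgroup of $\F_{p^s}^*$ to be partial difference sets. Under their standing hypotheses, we give a necessary and sufficient condition for the preimage of an arbitrary subset, for an arbitrary $\sigma$. If $\sigma(c)=c^t$, we prove that the preimage of a coset of the subgroup of index $N$ is a partial difference set if and only if $t$ or $-1$ is a power of $p$ modulo $N$. We also determine exactly which permutations occur: $\sigma$ belongs to some vectorial dual-bent function if and only if both $\sigma$ and $\sigma^{-1}$ conjugate the scalar multiplications to linear maps. Each such $\sigma$ occurs, with regular components, in every sufficiently large even dimension. In particular, power maps account for a vanishing proportion of the permutations that occur.
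\end{abstract}

\section{Introduction}

In what follows $p$ is an odd prime, $\zeta_p=e^{2\pi\sqrt{-1}/p}$, and $V_n$ is an $n$-dimensional $\F_p$-vector space with a non-degenerate inner product $\ip{\cdot}{\cdot}$. We write $V_n^*=V_n\setminus\{0\}$ and $q=p^s$, and ``linear'' always means $\F_p$-linear. On $\F_{p^n}$ the inner product is $\Tr_1^n(xy)$, where $\Tr_k^n$ is the trace onto $\F_{p^k}$. The indicator function of a set $A$ is $\delta_A$, and $\delta_0=\delta_{\{0\}}$. For $D\subseteq V_n$ and $u\in V_n$ we put $\chi_u(D)=\sum_{x\in D}\zeta_p^{\ip{u}{x}}$, and we use the same notation in $V_s$.

A function $f:V_n\to\F_p$ is bent if its Walsh transform $W_f(u)=\sum_{x}\zeta_p^{f(x)-\ip{u}{x}}$ has absolute value $p^{n/2}$ for all $u$. Let $\sqrt{p^*}=\sum_{x\in\F_p}\zeta_p^{x^2}$, whose square is $\pm p$. For a bent function one has
\begin{equation}\label{eq:walsh}
W_f(u)=\pm(\sqrt{p^*})^{n}\,\zeta_p^{f^*(u)},
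\end{equation}
and $f^*:V_n\to\F_p$ is called the dual of $f$. If the sign does not depend on $u$, then $f$ is weakly regular, and we write $W_f(u)=\varepsilon_fp^{n/2}\zeta_p^{f^*(u)}$ with $\varepsilon_f\in\{\pm1,\pm\sqrt{-1}\}$. In this case $f^*$ is weakly regular bent with $\varepsilon_{f^*}=\varepsilon_f^{-1}$. If $\varepsilon_f=1$, then $f$ is regular.

The components of $F:V_n\to V_s$ are the functions $F_c(x)=\ip{c}{F(x)}$, and $F$ is vectorial bent if $F_c$ is bent for all $c\in V_s^*$. Following \c{C}e\c{s}melio\u{g}lu, Meidl and Pott \cite{CMPott}, a vectorial bent function $F$ is vectorial dual-bent if
\[
(F_c)^*=(F^*)_{\sigma(c)},\qquad c\in V_s^*,
\]
for some vectorial bent function $F^*:V_n\to V_s$ and some permutation $\sigma$ of $V_s^*$. We set $\sigma(0)=0$ and say that $F$ has vectorial dual $F^*$ and \emph{permutation} $\sigma$. Another choice of $F^*$ replaces $\sigma$ by $L\circ\sigma$ with $L$ a linear permutation.

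A $k$-subset $D$ of $V_n^*$ with $-D=D$ is a (regular) $(p^n,k,\lambda,\mu)$ partial difference set if each element of $D$ is a difference of two elements of $D$ in exactly $\lambda$ ways, and each element of $V_n^*\setminus D$ in exactly $\mu$ ways. We allow $D=\emptyset$ and $D=V_n^*$. This paper is about the sets
\[
D_A^F=\{x\in V_n^*:F(x)\in A\},\qquad A\subseteq V_s .
\]

Partial difference sets of this form were first found for quadratic forms \cite{CK,Feng,Ma} and weakly regular bent functions \cite{Chee,Feng,Tan}, and then for vectorial dual-bent functions \cite{CM,CMPirsic}. Wang and Fu \cite{WF} unified many of these results by three sufficient conditions on $\sigma$, which we recall in Section 2. The case $\sigma=\mathrm{id}$ was later characterized through bent partitions and amorphic association schemes \cite{WFW,WFWY}. For general $\sigma$ and components of a common sign, the preimage partition is known to give an association scheme \cite{AKMO}; see \cite{Pelen,WFWY} for extensions. For quadratic forms, Momihara and Xiang \cite{MX} gave a sufficient condition that applies to unions of cyclotomic classes.

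Two questions remain. Exactly which sets $D_A^F$ are partial difference sets? And which permutations $\sigma$ occur at all? For $s=1$ and weakly regular functions, $\sigma$ is a power map up to a scalar \cite[Theorem 5]{WF}. For $s>1$, all earlier constructions known to us, including the recent ones in \cite{KP,Pelen}, have a power map as their permutation, up to linear changes of coordinates.

We answer the second question completely, and the first under the standing hypotheses of \cite{WF}. A permutation occurs if and only if it is compatible with scalar multiplication in the sense of Definition \ref{def:adm} (Theorem \ref{thm:real}). The set $D_A^F$ is a partial difference set if and only if there is a set $B$ with $\chi_{\sigma(c)}(B)=\chi_c(A)$ for all $c$ (Theorem \ref{thm:crit}). We make this criterion explicit for cosets of subgroups in two cases: the semiprimitive case with arbitrary $\sigma$ (Corollary \ref{cor:semi}), and power maps with an arbitrary subgroup (Theorem \ref{thm:power}). Of the standing hypotheses, $F(-x)=F(x)$ is automatic and $F(0)=0$ is only a normalization (Theorem \ref{thm:nec}). For cosets, the hypothesis that the weakly regular components share one sign is necessary when $n>2s$ (Theorem \ref{thm:sign}).

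Section 2 collects the earlier results and the tools that we need. Section 3 determines the permutations. Section 4 characterizes the partial difference sets, and Section 5 concludes.

\section{Preliminaries}

We say that a vectorial dual-bent function $F:V_n\to V_s$ satisfies \emph{Condition R with sign} $\varepsilon\in\{\pm1\}$ if $n$ is even, $F(0)=0$, and every $F_c$, $c\in V_s^*$, is weakly regular with $\varepsilon_{F_c}=\varepsilon$. For $N\mid q-1$, let $H_N$ be the subgroup of index $N$ in $\F_q^*$, and let $\langle p\rangle_N$ be the subgroup of $(\Z/N\Z)^*$ generated by $p$. The case $-1\in\langle p\rangle_N$ is called semiprimitive.

\begin{proposition}[{\cite[Theorems 2--4]{WF}}]\label{prop:WF}
Let $F:V_n\to\F_q$ satisfy Condition R and $F(-x)=F(x)$. Then $D_A^F$ is a partial difference set in each of the following cases:

\emph{(i)} $\sigma$ is the identity and $A$ is arbitrary;

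\emph{(ii)} $\sigma$ maps every coset of $H_N$ to itself and $A\setminus\{0\}$ is a union of cosets of $H_N$;

\emph{(iii)} $-1\in\langle p\rangle_N$, $\sigma$ permutes the cosets of $H_N$, and $A\setminus\{0\}$ is a union of cosets of $H_N$.
\end{proposition}

\begin{lemma}[see \cite{Ma}]\label{lem:pds}
A set $D\subseteq V_n^*$ with $-D=D$ is a partial difference set if and only if $\chi_u(D)$, $u\in V_n^*$, takes at most two values. If it takes exactly two values $\theta>\tau$, then $\theta+\tau=\lambda-\mu$, $\theta\tau=\mu-k$, and $(\theta-\tau)^2$ is a power of $p$. If moreover $n$ is even, then $\theta$ and $\tau$ are integers.
\end{lemma}

The next lemma is known; part (ii) for non-weakly regular functions is due to \"Ozbudak and Pelen \cite{OP}. We include a short proof. Let $\eta$ be the quadratic character of $\F_p$.

\begin{lemma}\label{lem:bent}
Let $f:V_n\to\F_p$ be bent and $a\in\F_p^*$.

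\emph{(i)} $(af)^*(au)=af^*(u)$. If $f$ is weakly regular, then so is $af$, and $\varepsilon_{af}=\eta(a)^n\varepsilon_f$.

\emph{(ii)} If $f^*$ is bent, then $(f^*)^*(x)=f(-x)$.

\emph{(iii)} If $f(-x)=f(x)$, then $f^*(0)=f(0)$.
\end{lemma}
\begin{proof}
The automorphism $\zeta_p\mapsto\zeta_p^a$ sends $W_f(u)$ to $W_{af}(au)$ and $\sqrt{p^*}$ to $\eta(a)\sqrt{p^*}$. This gives (i).

For (ii) and (iii) we work modulo $2\Z[\zeta_p]$. There $\sqrt{p^*}\equiv1$, so $W_f(u)\equiv\zeta_p^{f^*(u)}$ by \eqref{eq:walsh}, and distinct powers of $\zeta_p$ remain distinct. Fourier inversion gives
\[
\zeta_p^{f(x)}\equiv p^n\zeta_p^{f(x)}=\sum_uW_f(u)\zeta_p^{\ip{u}{x}}\equiv W_{f^*}(-x)\equiv\zeta_p^{(f^*)^*(-x)},
\]
which is (ii). For even $f$, pairing $x$ with $-x$ gives $W_f(0)\equiv\zeta_p^{f(0)}$, which is (iii).
\end{proof}

Multiplicative characters, including the trivial one, are extended by $\xi(0)=0$. Let $G(\xi)=\sum_{x\in\F_q}\xi(x)\zeta_p^{\Tr_1^s(x)}$ be the Gauss sum, and let $\{x\}$ denote the fractional part of $x$. We use the following classical facts.

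\begin{lemma}\label{lem:tools}
\emph{(i)} \emph{(Weil; \cite[Theorem 5.41]{LN})} Let $\omega$ be a multiplicative character of $\F_Q$ of order $d>1$. If $P\in\F_Q[X]$ is monic, is not a $d$-th power, and has $h$ distinct roots, then $|\sum_{x\in\F_Q}\omega(P(x))|\le(h-1)\sqrt Q$.

\emph{(ii)} \emph{(\cite{BMW}; the quadratic Gauss sum for $N=2$)} If $N\ge2$ and $-1\in\langle p\rangle_N$, then $\chi_c(H_N)$, $c\in\F_q^*$, takes exactly two values $\rho_0,\rho_1$, and the value $\rho_0$ is taken on exactly one coset of $H_N$.

\emph{(iii)} \emph{(Stickelberger; \cite[Chapter 6]{Wa})} There are a character $\omega$ of $\F_q^*$ of order $q-1$ and a prime above $p$ in $\mathbb{Q}(\zeta_p,\zeta_{q-1})$ at which $G(\omega^{-h})$ has valuation $(p-1)\sum_{i=0}^{s-1}\{p^ih/(q-1)\}$ for every $h\in\Z$.

\emph{(iv)} \emph{(\cite[Chapter 4]{Wa})} If $\psi$ is a primitive Dirichlet character modulo $M$ with $\psi(-1)=-1$, then $\sum_{x \bmod M}\psi(x)\{x/M\}\neq0$.
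\end{lemma}

\section{Vectorial dual-bent functions with a prescribed permutation}

In this section we determine all permutations of vectorial dual-bent functions.

\begin{definition}\label{def:adm}
Let $\sigma$ be a permutation of $V_s$ with $\sigma(0)=0$. For $a\in\F_p^*$ put
\[
\alpha_a(d)=\sigma\big(a\,\sigma^{-1}(d)\big),\qquad \beta_a(c)=\sigma^{-1}\big(a\,\sigma(c)\big).
\]
We call $\sigma$ \emph{admissible} if all the maps $\alpha_a$ and $\beta_a$ are linear.
\end{definition}

For instance, $\sigma$ is admissible whenever $\sigma(ac)=a^t\sigma(c)$ for all $a\in\F_p^*$ and $c\in V_s$, with $\gcd(t,p-1)=1$. The first theorem assumes nothing about $n$ or about the regularity of the components.

\begin{theorem}\label{thm:nec}
Let $F:V_n\to V_s$ be vectorial dual-bent with vectorial dual $F^*$ and permutation $\sigma$.

\emph{(i)} The permutation $\sigma$ is admissible.

\emph{(ii)} $F$ and $F^*$ are even, and $F_c(ax)=aF_{\beta_a^{-1}(c)}(x)$ for all $a\in\F_p^*$ and $c\in V_s$.

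\emph{(iii)} $F-F(0)$ is vectorial dual-bent with vectorial dual $F^*-F^*(0)$ and permutation $\sigma$. If $F(0)=0$, then $F^*(0)=0$.
\end{theorem}
\begin{proof}
Since $F_{ac}=aF_c$, Lemma \ref{lem:bent}(i) gives
\begin{equation}\label{eq:scal}
(F^*)_{\alpha_a(d)}(u)=a\,(F^*)_d(a^{-1}u),\qquad d\in V_s,\ u\in V_n .
\end{equation}
The map $d\mapsto(F^*)_d$ is linear, and it is injective because a bent function is nonzero. The right side of \eqref{eq:scal} is linear in $d$, so $\alpha_a$ is linear. The linear involution $\alpha_{-1}$ has no nonzero fixed point, and it fixes $d+\alpha_{-1}(d)$. Hence $\alpha_{-1}(d)=-d$, and \eqref{eq:scal} with $a=-1$ shows that $F^*$ is even.

By Lemma \ref{lem:bent}(ii), $F^*$ is vectorial dual-bent with vectorial dual $F(-x)$ and permutation $\sigma^{-1}$. The argument above, applied to $F^*$, shows that $\beta_a$ is linear, that $F$ is even, and that $F_{\beta_a(c)}(x)=aF_c(a^{-1}x)$. This proves (i) and (ii).

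By Lemma \ref{lem:bent}(iii), $\ip{\sigma(c)}{F^*(0)}=\ip{c}{F(0)}$ for all $c$. Subtracting a constant from a bent function subtracts the same constant from its dual, so (iii) follows.
\end{proof}

\begin{remark}
For $s=1$, the map $a\mapsto\beta_a$ is an automorphism of $\F_p^*$, say $\beta_a=a^{1-l}$ with $\gcd(l-1,p-1)=1$. Then (ii) reads $F(ax)=a^lF(x)$. This is \cite[Theorem 5]{WF}, without the assumptions that $F$ is weakly regular and $F(0)=0$.
\end{remark}

There is no other restriction on $\sigma$.

\begin{theorem}\label{thm:real}
For a permutation $\sigma$ of $V_s$ with $\sigma(0)=0$, the following are equivalent.

\emph{(i)} $\sigma$ is the permutation of some vectorial dual-bent function $F:V_n\to V_s$, for some $n$.

\emph{(ii)} $\sigma$ is admissible.

\emph{(iii)} For every sufficiently large even $n$, there is a vectorial dual-bent function $F:V_n\to V_s$ with permutation $\sigma$, with $F(0)=0$, and with all components regular.
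\end{theorem}

We use the vectorial Maiorana--McFarland construction \cite{CMPott,Ny}. It requires permutations $\pi_c$ of a finite field such that $\pi_c$ is linear in $c$ while $\pi_c^{-1}$ is linear in $\sigma(c)$. We first build a finite configuration with this property, and then tile a large field with multiples of it. The tiling step follows Wilson's cyclotomic method for difference families \cite{Wi}. Both steps rest on the following consequence of Weil's bound. We call a list of vectors \emph{projective} if they are nonzero and pairwise non-proportional over $\F_p$.

\begin{lemma}\label{lem:weil}
Let $v_1,\dots,v_k$ be a projective list in a finite $\F_p$-space $W$, and let $Q>k^2$ be a power of $p$. There are linear maps $\ell_z:W\to\F_Q$, indexed by $z\in\F_Q$, with the following properties.

\emph{(i)} If $\xi_1,\dots,\xi_k$ are multiplicative characters of $\F_Q$, not all trivial, then
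\[
\Big|\sum_{z\in\F_Q}\prod_{i=1}^k\xi_i(\ell_z(v_i))\Big|\le k\sqrt Q .
\]

\emph{(ii)} If $C_1,\dots,C_k$ are cosets of the subgroup of index $d$ in $\F_Q^*$, then at least $(Q-k)d^{-k}-k\sqrt Q$ elements $z$ satisfy $\ell_z(v_i)\in C_i$ for all $i$.
\end{lemma}
\begin{proof}
Describe linear maps $\ell,\ell':W\to\F_Q$ by their values on a basis. In these coordinates,
\[
\prod_i\ell(v_i)\prod_{i<j}\big(\ell(v_i)\ell'(v_j)-\ell(v_j)\ell'(v_i)\big)
\]
is a nonzero polynomial of degree $k^2<Q$. Choose $\ell,\ell'$ at which it does not vanish, and put $\ell_z=z\ell+\ell'$. Then $\ell_z(v_i)=\ell(v_i)(z+r_i)$ with $\ell(v_i)\ne0$ and with distinct $r_i\in\F_Q$.

Suppose that exactly $h\ge1$ of the $\xi_i$ are nontrivial. Write them as powers of a character of order $Q-1$ and apply Lemma \ref{lem:tools}(i). The trivial characters delete at most $k-h$ terms, so the sum in (i) has absolute value at most $(h-1)\sqrt Q+k-h\le k\sqrt Q$.

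If all $\xi_i$ are trivial, the sum is $Q-k$. Expanding the indicators of the $C_i$ in characters now gives (ii).
\end{proof}

\begin{lemma}\label{lem:tile}
Let $v_1,\dots,v_k$ be a projective list in $V_s$. Let $\nu$ be a sufficiently large prime, put $R=(p^\nu-1)/(p-1)$, and let $\Gamma=(\Z/R\Z)^k$ have standard generators $e_1,\dots,e_k$. For all sufficiently large $j$, the following holds in $K=\F_{p^m}$, where $m=\nu R^j$.

The group $K^*$ has a subgroup $C\supseteq\F_p^*$ of index $R^k$. There are a map $\Phi:\Gamma\to K^*$ and linear maps $L_g:V_s\to K$, $g\in\Gamma$, such that the elements $\Phi(g)$ represent each coset of $C$ exactly once and
\[
L_g(v_i)=\Phi(g+e_i),\qquad g\in\Gamma,\ 1\le i\le k .
\]
\end{lemma}
\begin{proof}
Take $\nu>p$ and put $Q=p^\nu$. Since $R\equiv\nu\pmod{p-1}$, we have $\gcd(R,p-1)=1$. Hence the subgroup $U$ of order $R$ in $\F_Q^*$ satisfies $U\cap\F_p^*=\{1\}$. Let $\mathcal L$ be the set of linear maps $\ell:V_s\to\F_Q$ with $\ell(v_i)\in U$ for all $i$. For $\ell\in\mathcal L$ and $g\in\Gamma$ put
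\[
\ell[g]=\prod_{i=1}^k\ell(v_i)^{g_i}\in U .
\]

We claim that for each $g\neq0$ there is $\ell\in\mathcal L$ with $\ell[g]\ne1$. Take the maps $\ell_z$ of Lemma \ref{lem:weil} and let $Z=\{z:\ell_z\in\mathcal L\}$. Since $U$ has index $p-1$, part (ii) of that lemma gives $|Z|\ge(Q-k)(p-1)^{-k}-k\sqrt Q$. This exceeds $k\sqrt Q$ when $\nu$ is large. Let $\omega$ be a character of $\F_Q^*$ of order $Q-1$. Then $\delta_U=(p-1)^{-1}\sum_{h=0}^{p-2}\omega^{Rh}$. Representing each $g_i$ by an integer, we get
\[
\sum_{z\in Z}\omega(\ell_z[g])=(p-1)^{-k}\sum_{0\le h_1,\dots,h_k\le p-2}\ \sum_{z\in\F_Q}\prod_{i=1}^k\omega^{g_i+Rh_i}(\ell_z(v_i)).
\]
Some $g_i$ is not divisible by $R$, so each inner sum involves a nontrivial character. The left side therefore has absolute value at most $k\sqrt Q<|Z|$, which proves the claim.

In the space $W=\F_Q^{\mathcal L}$ define
\[
\Phi^0(g)=(\ell[g])_{\ell\in\mathcal L},\qquad L^0_g(v)=(\ell[g]\,\ell(v))_{\ell\in\mathcal L}.
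\]
The maps $L_g^0$ are linear and $L^0_g(v_i)=\Phi^0(g+e_i)$. Suppose that $\Phi^0(g)=a\Phi^0(g')$ with $a\in\F_p^*$. Then $\ell[g-g']=a\in U\cap\F_p^*=\{1\}$ for all $\ell\in\mathcal L$, so $g=g'$ by the claim. Thus the $R^k$ vectors $\Phi^0(g)$ form a projective list.

From $Q\equiv1\pmod R$, induction on $j$ gives $p^m=Q^{R^j}\equiv1\pmod{R^{j+1}}$. So for $j\ge k-1$ the group $K^*$ has a subgroup $C$ of index $R^k$, and $C\supseteq\F_p^*$ because $\gcd(R,p-1)=1$. For large $j$, apply Lemma \ref{lem:weil}(ii) to the list $(\Phi^0(g))_{g\in\Gamma}$ and the field $K$. It yields a linear map $\Lambda:W\to K$ that sends the $\Phi^0(g)$ into pairwise distinct cosets of $C$. Take $\Phi=\Lambda\circ\Phi^0$ and $L_g=\Lambda\circ L_g^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Clearly (iii) implies (i), and (i) implies (ii) by Theorem \ref{thm:nec}. Assume (ii).

Put $k=(q-1)/(p-1)$. The sets $\F_p^*c$ partition $V_s^*$ into $k$ classes of size $p-1$, and so do the sets $\sigma^{-1}(\F_p^*d)$. By K\"onig's theorem, the two partitions have a common system of representatives $t_1,\dots,t_k$. Thus both $(t_i)$ and $(\sigma(t_i))$ are projective lists, and every vector of $V_s^*$ has the form $at_i$ with $a\in\F_p^*$.

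Apply Lemma \ref{lem:tile} to these two lists, with the same $\nu$ and $j$. We obtain $K$, $C$, and maps with
\[
L_g(t_i)=\Phi(g+e_i),\qquad L'_g(\sigma(t_i))=\Phi'(g+e_i).
\]
Fix a system $\Omega$ of representatives for the cosets of $\F_p^*$ in $C$. Every element of $K^*$ can be written uniquely as $b\,w\,\Phi'(-g)$, and also uniquely as $a\,w\,\Phi(h)$, with $a,b\in\F_p^*$, $w\in\Omega$ and $g,h\in\Gamma$. For $c,d\in V_s$ define maps $\pi_c,\pi'_d:K\to K$ by $\pi_c(0)=\pi'_d(0)=0$ and
\[
\pi_c\big(b\,w\,\Phi'(-g)\big)=w\,L_g\big(\beta_b^{-1}(c)\big),\qquad
\pi'_d\big(a\,w\,\Phi(h)\big)=w\,L'_{-h}\big(\alpha_a^{-1}(d)\big).
\]
Since $\sigma$ is admissible, $\pi_c(y)$ is linear in $c$ and $\pi'_d(y)$ is linear in $d$, for each fixed $y$.

We show that $\pi'_{\sigma(c)}\circ\pi_c=\mathrm{id}$ for $c\ne0$. Let $y=b\,w\,\Phi'(-g)$ and write $\beta_b^{-1}(c)=at_i$. Then $\pi_c(y)=a\,w\,\Phi(g+e_i)$. Moreover $c=a\beta_b(t_i)$, so
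\[
\alpha_a^{-1}(\sigma(c))=\sigma(a^{-1}c)=\sigma(\beta_b(t_i))=b\,\sigma(t_i).
\]
Therefore
\[
\pi'_{\sigma(c)}(\pi_c(y))=b\,w\,L'_{-g-e_i}(\sigma(t_i))=b\,w\,\Phi'(-g)=y .
\]
Hence $\pi_c$ is a permutation of $K$ with inverse $\pi'_{\sigma(c)}$.

By linearity in $c$ and $d$, there are functions $F,F^*:K\times K\to V_s$ with
\begin{equation}\label{eq:MM}
\ip{c}{F(x,y)}=\Tr_1^m(x\,\pi_c(y)),\qquad \ip{d}{F^*(u,v)}=-\Tr_1^m(v\,\pi'_d(u)).
\end{equation}
For $c\ne0$, summing first over $x$ gives
\[
W_{F_c}(u,v)=p^m\zeta_p^{-\Tr_1^m(v\pi_c^{-1}(u))}=p^m\zeta_p^{(F^*)_{\sigma(c)}(u,v)}.
\]
So all $F_c$ are regular bent, and their duals, the components of $F^*$, are bent. Thus $F$ has the properties required in (iii), with $n=2\nu R^j$.

To reach all large even $n$, carry out the construction for two large primes $\nu_1$ and $\nu_2>p^{\nu_1}$, obtaining $m_i=\nu_iR_i^{j_i}$. Every prime factor of $m_1$ is less than $p^{\nu_1}$. Modulo any prime factor of $R_2$, the order of $p$ is $\nu_2$, so every prime factor of $m_2$ is at least $\nu_2$. Hence $\gcd(m_1,m_2)=1$, and every large integer is a non-negative integer combination of $m_1$ and $m_2$. Finally, if $F'$ and $F''$ have the properties in (iii), then so does their direct sum $F'(x')+F''(x'')$, because Walsh transforms multiply. This proves (iii).
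\end{proof}

\begin{remark}
There are $k!\,(p-1)^k$ permutations with $\sigma(ac)=a\sigma(c)$, where $k=(q-1)/(p-1)$, and all of them occur. At most $q\,p^{2s^2}$ permutations arise from a power map by composing with linear permutations on both sides. For $s\ge2$, the ratio of the second number to the first tends to $0$ as $q\to\infty$.
\end{remark}

\begin{remark}
The proof that (ii) implies (iii) does not use that $p$ is odd. Over $\F_2$ admissibility is no restriction. So \emph{every} permutation of $\F_2^s\setminus\{0\}$ is the permutation of a Boolean vectorial dual-bent function.
\end{remark}

The dimensions produced by the proof are very large. The first example below shows that permutations other than power maps also occur in small dimension.

\begin{example}
The quaternion group in $GL_2(3)$ acts regularly on $\F_3^2\setminus\{0\}$. Fix $e\ne0$, let $M_y$ be the element of this group with $M_ye=y$, and put $M_0=0$. Define $\pi_c(y)=M_yc$. For $c,y,z\neq0$, the equation $\pi_c(y)=z$ means $M_yM_c=M_z$. Hence $\pi_c^{-1}(z)=M_z\sigma(c)$, where $\sigma(c)=M_c^{-1}e$ equals $c$ for $c=\pm e$ and $-c$ otherwise. As in \eqref{eq:MM}, the function $F(x,y)=M_y^{T}x$ from $\F_3^4$ to $\F_3^2$ is vectorial dual-bent with permutation $\sigma$.

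For linearly independent $c,d$, we have $\sigma(c+d)=\sigma(c)+\sigma(d)$ exactly when $c,d,c+d\ne\pm e$. This happens for a quarter of the independent pairs. For a power permutation of $\F_9$ the identity holds for all independent pairs or for none. So $\sigma$ is not a power map in any coordinates.
\end{example}

\begin{example}
The permutation $\sigma(c_1,c_2)=(c_1,c_2^3)$ of $\F_5^2$ is admissible, with $\alpha_a=\beta_a=\mathrm{diag}(a,a^3)$. By Theorems \ref{thm:nec} and \ref{thm:real}, there is a vectorial dual-bent function $F=(f_1,f_2)$ with $f_1(ax)=f_1(x)$ and $f_2(ax)=a^2f_2(x)$ for all $a\in\F_5^*$. In contrast with the examples studied in \cite{CMPirsic}, it satisfies no identity $F(ax)=a^lF(x)$, even for scalars $a$ from the prime field.
\end{example}

\section{A characterization of the partial difference sets}

In this section we give necessary and sufficient conditions for $D_A^F$ to be a partial difference set. By Theorem \ref{thm:nec}, we always have $-D_A^F=D_A^F$.

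Suppose that $F$ is vectorial dual-bent with weakly regular components, and write $\varepsilon_c=\varepsilon_{F_c}$. Since $\delta_A(i)=q^{-1}\sum_c\chi_c(A)\zeta_p^{-\ip{c}{i}}$, we have (compare \cite[Proposition 3]{WF})
\begin{equation}\label{eq:gen}
\chi_u(D_A^F)=p^{n-s}|A|\,\delta_0(u)-\delta_A(F(0))+p^{\frac n2-s}\sum_{c\ne0}\overline{\varepsilon_c}\,\chi_c(A)\,\zeta_p^{-\ip{\sigma(c)}{F^*(u)}} .
\end{equation}

\begin{theorem}\label{thm:crit}
Let $F:V_n\to V_s$ satisfy Condition R with sign $\varepsilon$ and have permutation $\sigma$, and let $A\subseteq V_s$. Then $D_A^F$ is a partial difference set if and only if there is a set $B\subseteq V_s$ such that
\begin{equation}\label{eq:crit}
\chi_{\sigma(c)}(B)=\chi_c(A)\qquad\text{for all }c\in V_s .
\end{equation}
In that case, with $r=p^{\frac n2-s}|A|+\varepsilon\,\delta_A(0)$, its parameters are
\[
\big(p^n,\ r(p^{\frac n2}-\varepsilon),\ \varepsilon p^{\frac n2}+r^2-3\varepsilon r,\ r^2-\varepsilon r\big).
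\]
The sets $A$ with this property include $\{0\}$, and they are closed under complements and disjoint unions.
\end{theorem}
\begin{proof}
Define
\[
b_A(j)=q^{-1}\sum_{c\in V_s}\chi_c(A)\zeta_p^{-\ip{\sigma(c)}{j}},\qquad j\in V_s .
\]
This is the unique function with $\sum_jb_A(j)\zeta_p^{\ip{\sigma(c)}{j}}=\chi_c(A)$ for all $c$. So a set $B$ as in \eqref{eq:crit} exists if and only if $b_A$ takes only the values $0$ and $1$, and then $b_A=\delta_B$. By Fourier inversion and Parseval's identity,
\begin{equation}\label{eq:mom}
b_A(0)=\delta_A(0),\qquad\sum_jb_A(j)=|A|,\qquad\sum_jb_A(j)\overline{b_{A'}(j)}=|A\cap A'| .
\end{equation}
Also $b_{\{0\}}=\delta_0$ and $b_{V_s\setminus A}=1-b_A$. If $A\cap A'=\emptyset$, then $b_{A\cup A'}=b_A+b_{A'}$, and \eqref{eq:mom} shows that the corresponding sets $B,B'$, when they exist, are disjoint. So the closure properties follow from the criterion.

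Under Condition R, equation \eqref{eq:gen} becomes
\begin{equation}\label{eq:main}
\chi_u(D_A^F)=\varepsilon p^{\frac n2}\,b_A(F^*(u))-\varepsilon r+p^{n-s}|A|\,\delta_0(u).
\end{equation}
Taking $u=0$ and using $F^*(0)=0$ gives $|D_A^F|=r(p^{n/2}-\varepsilon)$. If $b_A=\delta_B$, then for $u\neq0$ the sum \eqref{eq:main} lies in $\{\varepsilon(p^{n/2}-r),-\varepsilon r\}$. By Lemma \ref{lem:pds}, $D_A^F$ is then a partial difference set with the stated parameters.

For the converse, note that $F^*$ also satisfies Condition R with sign $\varepsilon$. The size formula for $F^*$ gives
\[
|\{u\in V_n^*:F^*(u)=j\}|=\big(p^{\frac n2-s}+\varepsilon\delta_0(j)\big)\big(p^{\frac n2}-\varepsilon\big).
\]
This is an integer, so $n\ge2s$. It also shows that $F^*(V_n^*)=V_s$, except when $n=2s$ and $\varepsilon=-1$, in which case $F^*(V_n^*)=V_s^*$.

Let $D_A^F$ be a partial difference set. Passing to the complement if necessary, assume that $0\notin A$. Write $b=b_A$ and $a=|A|$, so that $b(0)=0$. By \eqref{eq:main} and Lemma \ref{lem:pds}, $b$ is real and takes at most two values on $F^*(V_n^*)$. If $b$ has at most one nonzero value, then $\sum_jb(j)=\sum_jb(j)^2$ forces that value to be $1$, and we are done.

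Otherwise we must have $n=2s$ and $\varepsilon=-1$, and $b$ takes two nonzero values $x>y$ on $V_s^*$. Let $x$ be taken $m$ times, where $0<m<q-1$. The two character values of $D_A^F$ are $a-qx$ and $a-qy$. By Lemma \ref{lem:pds}, $qy\in\Z$ and $x-y=p^e$ for some $e\in\Z$. From \eqref{eq:mom} we get $a=mp^e+(q-1)y$. Computing $(q-1)\sum_j b(j)^2-(\sum_j b(j))^2$ as well, we obtain
\begin{equation}\label{eq:two}
a\equiv mp^e\pmod{q-1},\qquad a(q-1-a)=p^{2e}m(q-1-m),
\end{equation}
where $p$ is invertible modulo $q-1$. In particular $0<a<q-1$.

If $e=0$, then $a=m$ and $y=0$, a contradiction. Let $e\ne0$. The relations \eqref{eq:two} are preserved by $(a,m,e)\mapsto(m,a,-e)$ and by $(a,m)\mapsto(q-1-a,q-1-m)$. So we may assume that $e>0$. Since one of $a$ and $q-1-a$ is prime to $p$, we may also assume that $p^{2e}\mid a$. Then $a/p^e$ and $m$ are congruent modulo $q-1$ and lie strictly between $0$ and $q-1$, so $a=p^em$. The second relation now gives $q-1-a=p^e(q-1-m)=p^e(q-1)-a$, which is impossible.
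\end{proof}

\begin{remark}
Whether $D_A^F$ is a partial difference set thus depends only on $\sigma$ and $A$, and not on $n$, $\varepsilon$ or $F$. Every such set is of Latin square or negative Latin square type. Parts (i) and (ii) of Proposition \ref{prop:WF} are the case $B=A$ of \eqref{eq:crit}. For quadratic forms, the ``if'' part of Theorem \ref{thm:crit} is close to the lifting construction in \cite[Section 4]{MX}.
\end{remark}

From now on $V_s=\F_q$ whenever cosets are mentioned. The following corollary replaces Proposition \ref{prop:WF}(iii) and the result on squares \cite[Corollary 2]{WF} by an equivalence.

\begin{corollary}\label{cor:semi}
Let $F:V_n\to\F_q$ satisfy Condition R and have permutation $\sigma$. Let $N\ge2$ divide $q-1$ with $-1\in\langle p\rangle_N$, and let $\rho_0,\rho_1$ be as in Lemma \ref{lem:tools}(ii). For $\beta\in\F_q^*$, let $E$ be the coset $\{c\in\F_q^*:\chi_c(\beta H_N)=\rho_0\}$ of $H_N$. Then $D_{\beta H_N}^F$ is a partial difference set if and only if
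\[
\chi_j(\sigma(E))\in\{\rho_0,\rho_1\}\qquad\text{for all }j\in\F_q^* .
\]
\end{corollary}
\begin{proof}
For $c\ne0$ we have $\chi_c(\beta H_N)=\rho_1+(\rho_0-\rho_1)\delta_E(c)$. Hence for $j\ne0$,
\[
b_{\beta H_N}(j)=T\big(\chi_{-j}(\sigma(E))\big),\qquad\text{where } T(z)=q^{-1}\big(|H_N|-\rho_1+(\rho_0-\rho_1)z\big).
\]
The same computation with the identity in place of $\sigma$ gives $\delta_{\beta H_N}(j)=T(\chi_{-j}(E))$. So the injective map $T$ sends $\{\rho_0,\rho_1\}$ onto $\{0,1\}$. Since $b_{\beta H_N}(0)=0$, the assertion follows from Theorem \ref{thm:crit}.
\end{proof}

For $N=2$, the condition says that $\sigma$ maps the set of squares onto a Paley type partial difference set or a skew Hadamard difference set. By Theorem \ref{thm:real}, Corollary \ref{cor:semi} covers functions to which Proposition \ref{prop:WF} does not apply.

\begin{example}
Let $q=81$ and $N=10$, so that $H_{10}=\F_9^*$ and $\{\rho_0,\rho_1\}=\{8,-1\}$. The ten sets $\beta H_{10}\cup\{0\}$ form a Desarguesian spread of $\F_{81}$ over $\F_3$. Let $\sigma$ be a permutation with $\sigma(-c)=-\sigma(c)$ that maps them onto the ten members of a non-Desarguesian spread. It is admissible, so it is the permutation of some $F$ satisfying Condition R. By Corollary \ref{cor:semi}, every $D^F_{\beta H_{10}}$ is a partial difference set. However, no permutation $L\circ\sigma$ with $L$ linear permutes the cosets of $H_{10}$.
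\end{example}

For power maps we obtain a complete classification. The use of Stickelberger's theorem together with Lemma \ref{lem:tools}(iv) is a classical technique; see for instance \cite{KR}.

\begin{theorem}\label{thm:power}
Let $F:V_n\to\F_q$ satisfy Condition R and have permutation $\sigma(c)=c^t$, where $\gcd(t,q-1)=1$. Let $N\mid q-1$. The following are equivalent.

\emph{(i)} $D^F_{\beta H_N}$ is a partial difference set for some $\beta\in\F_q^*$.

\emph{(ii)} $D^F_A$ is a partial difference set whenever $A\setminus\{0\}$ is a union of cosets of $H_N$.

\emph{(iii)} $t\in\langle p\rangle_N$ or $-1\in\langle p\rangle_N$.
\end{theorem}
\begin{proof}
Write $H=H_N$. Clearly (ii) implies (i).

Assume (iii). By the closure properties in Theorem \ref{thm:crit}, it suffices to treat a single coset $A=\beta H$. If $t\equiv p^i\pmod N$, then $B=\beta^{p^i}H$ satisfies
\[
\chi_{c^t}(B)=\chi_{(\beta c)^{p^i}}(H)=\chi_{\beta c}(H)=\chi_c(A),
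\]
because the Frobenius map preserves both $H$ and the trace. If $N\ge2$ and $-1\in\langle p\rangle_N$, then $\sigma(E)$ is a coset of $H$, and Corollary \ref{cor:semi} applies. This proves (ii).

Assume (i), and take $B$ with $\chi_{c^t}(B)=\chi_c(\beta H)$ for all $c$. Then $d\mapsto\chi_d(B)$ is constant on the cosets of $H$, so $hB=B$ for all $h\in H$. By \eqref{eq:mom}, $0\notin B$ and $|B|=|H|$. Hence $B=\gamma H$ for some $\gamma\in\F_q^*$.

Let $\xi$ be a multiplicative character that is trivial on $H$. Multiply the identity $\chi_{c^t}(\gamma H)=\chi_c(\beta H)$ by $\xi(c^t)$ and sum over $c\ne0$. This gives
\[
\overline{\xi(\gamma)}\,G(\xi)=\overline{\xi^t(\beta)}\,G(\xi^t).
\]
So $G(\xi)$ and $G(\xi^t)$ have the same valuations. Taking $\xi=\omega^{-x(q-1)/N}$ in Lemma \ref{lem:tools}(iii), we obtain
\begin{equation}\label{eq:S}
S(tx)=S(x)\ \text{ for all }x\in\Z,\qquad\text{where } S(x)=\sum_{i=0}^{s-1}\{p^ix/N\}.
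\end{equation}

Suppose that neither $t$ nor $-1$ lies in $\langle p\rangle_N$. A group is not the union of two proper subgroups, so some character of $(\Z/N\Z)^*/\langle p\rangle_N$ is nontrivial at both $t$ and $-1$. Let $\psi$ be the primitive character that induces it, with modulus $M\mid N$. Then $\psi(p)=1$, $\psi(-1)=-1$ and $\psi(t)\ne1$. By Lemma \ref{lem:tools}(iv),
\[
\Sigma:=\sum_{x\bmod M}\psi(x)\,S(xN/M)=s\sum_{x\bmod M}\psi(x)\{x/M\}\ne0 .
\]
Replacing $x$ by $tx$ and using \eqref{eq:S} gives $\Sigma=\psi(t)\Sigma$, a contradiction. This proves (iii).
\end{proof}

Thus, for power maps and single cosets, the conditions in Proposition \ref{prop:WF} are the only possibilities, once $F^*$ is allowed to be twisted by a field automorphism. The permutations and signs of the following two families are listed in \cite[Section 2]{WF}: they have $\sigma(c)=c^{-1/e}$ and $\sigma(c)=c^{-1}$ respectively, and both satisfy Condition R.

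\begin{corollary}
Let $N\mid q-1$ and $\beta\in\F_q^*$.

\emph{(i)} Let $F(x,y)=\Tr_s^m(axy^e)$ on $\F_{p^m}\times\F_{p^m}$, where $s\mid m$, $a\ne0$ and $\gcd(e,p^m-1)=1$. Then $D^F_{\beta H_N}$ is a partial difference set if and only if $-e\in\langle p\rangle_N$ or $-1\in\langle p\rangle_N$.

\emph{(ii)} Let $F$ be a nonsingular quadratic form over $\F_q$ in an even number of variables. Then $D^F_{\beta H_N}$ is a partial difference set if and only if $-1\in\langle p\rangle_N$.
\end{corollary}

Part (ii) is the converse of the construction of Feng, Wen, Xiang and Yin \cite{Feng}. We end by showing that the hypotheses on $n$ and on the signs in Condition R are forced. The next theorem applies in particular to every coset of every $H_N$.

\begin{theorem}\label{thm:sign}
Let $F:V_n\to V_s$ be vectorial dual-bent with weakly regular components, and let $n>2s$. Suppose that $D_A^F$ is a partial difference set for some $A\subseteq V_s$ with $p\nmid|A|$. Then $n$ is even and $F-F(0)$ satisfies Condition R.
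\end{theorem}
\begin{proof}
Since $F^*$ is vectorial bent, each of its fibres has at least $p^{n-s}-(q-1)p^{n/2-s}>1$ elements. Hence $F^*(V_n^*)=V_s$. Put
\[
\Psi(j)=q^{-1}\sum_{c\ne0}\overline{\varepsilon_c}\,\chi_c(A)\,\zeta_p^{-\ip{\sigma(c)}{j}} .
\]
This function has sum $0$, and it is not identically zero because $A\ne\emptyset,V_s$. By \eqref{eq:gen} and Lemma \ref{lem:pds}, it is real and takes exactly two values. So $\Psi=\kappa(\delta_B-|B|/q)$, where $B\ne\emptyset,V_s$, $\kappa>0$, and $\kappa^2$ is an integral power of $p$. Comparing Fourier coefficients and applying Parseval's identity, we get
\begin{equation}\label{eq:kappa}
\overline{\varepsilon_c}\,\chi_c(A)=\kappa\,\chi_{\sigma(c)}(B)\quad(c\ne0),\qquad |A|(q-|A|)=\kappa^2|B|(q-|B|).
\end{equation}

Write $|B|=p^eb$ with $p\nmid b$ and $0\le e<s$. Put $M=p^{s-e}$ and $a=\min(|A|,q-|A|)$. Since $p\nmid a(q-a)$, we must have $\kappa=p^{-e}$ and $a(q-a)=b(M-b)$. Suppose that $e>0$. Then $aq/2\le M^2/4$, so $a<M$. Also $a^2\equiv b^2\pmod M$, where $M$ is an odd prime power that is prime to $ab$. Hence $b\in\{a,M-a\}$, and $b(M-b)=a(M-a)<a(q-a)$, a contradiction. So $\kappa=1$.

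Modulo $1-\zeta_p$ we have $\chi_c(A)\equiv|A|\not\equiv0$ and $\chi_{\sigma(c)}(B)\equiv|B|$. In particular $\chi_c(A)\neq0$, so \eqref{eq:kappa} shows that $\varepsilon_c\in\mathbb{Q}(\zeta_p)$, that is, $\varepsilon_c=\pm1$. It then gives $\varepsilon_c|A|\equiv|B|\pmod p$, so $\varepsilon_c$ does not depend on $c$. By Lemma \ref{lem:bent}(i), $n$ is even. Theorem \ref{thm:nec}(iii) completes the proof.
\end{proof}

\section{Conclusion}

We obtained the following results.

(1) The permutations of vectorial dual-bent functions are exactly the admissible ones. Each of them occurs, with regular components, in every sufficiently large even dimension (Theorems \ref{thm:nec} and \ref{thm:real}).

(2) Under Condition R, the preimage of an arbitrary set $A$ is a partial difference set if and only if \eqref{eq:crit} has a solution $B$ (Theorem \ref{thm:crit}).

(3) For cosets of subgroups, the criterion is explicit in the semiprimitive case for every permutation (Corollary \ref{cor:semi}), and for every subgroup when the permutation is a power map (Theorem \ref{thm:power}).

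(4) For cosets, weakly regular components and $n>2s$, Condition R is necessary up to an additive constant (Theorem \ref{thm:sign}).

We have not determined which admissible permutations occur with sign $\varepsilon=-1$. Not all of them do, since the identity is excluded when $p>3$ \cite[Proposition 2]{WFWY}, and our construction gives only $\varepsilon=1$. The least dimension in which a given permutation occurs is also open, and Section 4 does not cover functions with non-weakly regular components.

\end{document}
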